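\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cac}{\mathcal{C}}
\newcommand{\wcac}{\widetilde{\mathcal{C}}}
\newcommand{\vk}{\operatorname{vk}}
\newcommand{\vkt}{\operatorname{vk}_{\zz/2}}
\newcommand{\vkdim}{\operatorname{vkdim}}
\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\embdim}{\operatorname{embdim}}
\newcommand{\geod}{\operatorname{gd}}
\numberwithin{equation}{section}

\begin{document}

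\title{Homological minors and the action dimension\\ of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Avramidi, Davis, Okun and Schreve showed that the top mod $2$ homology of a flag complex $L$ decides whether the van Kampen obstruction of its octahedralization $OL$ vanishes.
They deduced bounds for the action dimension of the right-angled Artin group $A_L$.
We give a simpler proof.
The main point is that a nonzero top-dimensional cycle in $L$ exhibits van Kampen's join of $3$-point sets as a homological minor of $OL$.
\smallskip

\noindent\textbf{AMS classification numbers}. Primary: 57Q35, 20F65. Secondary: 20F36.
\end{abstract}

\section*{Introduction}

For a discrete group $\Gamma$, let $\actdim\Gamma$ be the least $n$ such that $\Gamma$ acts properly on a contractible $n$-manifold, and let $\geod\Gamma$ be the least dimension of a $K(\Gamma,1)$ complex.
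Thickening such a complex shows that $\actdim\Gamma\le 2\geod\Gamma$.
Bestvina, Kapovich and Kleiner \cite{bkk} obtained lower bounds for $\actdim\Gamma$ from van Kampen's obstruction, which is defined as follows.

Let $K$ be a finite simplicial complex.
The products $\sigma\times\tau$ of disjoint simplices of $K$ form a cell complex $\wcac(K)$.
Exchanging the factors is a free involution; call the quotient $\cac(K)$.
Pulling back the generator of $H^n(\rr P^\infty;\zz/2)$ along a classifying map $\cac(K)\to\rr P^\infty$ of this double cover gives the class $\vkt^n(K)$.
For $k\ge1$, the generator of $H^{2k}(\rr P^\infty;\zz)=\zz/2$ pulls back to an integral class $\vk^{2k}(K)$, which reduces to $\vkt^{2k}(K)$ and satisfies $2\vk^{2k}(K)=0$.
Write $\vkdim K$ for the largest $n$ with $\vkt^n(K)\ne0$, and $\embdim K$ for the least $n$ such that $K$ has a PL embedding in $S^n$.

A finite flag complex $L$ determines a right-angled Artin group $A_L$, and also a complex $OL$ in which each vertex of $L$ is replaced by two (see Section~\ref{s:act}).
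We give a new proof of the following result.

\begin{mainthm}[Avramidi--Davis--Okun--Schreve \cite{ados}]
Let $L$ be a finite flag complex of dimension $k\ge1$.
\begin{enumerate}[\upshape(1)]
\item When $H_k(L;\zz/2)\ne0$, we have $\vkdim OL=2k$ and
\[
\actdim A_L=2k+2=2\geod A_L.
\]
\item When $H_k(L;\zz/2)=0$, we have $\vk^{2k}(OL)=0$.
If also $k\ne2$, then $\embdim OL\le 2k$ and $\actdim A_L\le 2k+1$.
\end{enumerate}
\end{mainthm}

\begin{rmk}
Both upper bounds in (2) are proved in \cite{ados} under the same restriction $k\neq 2$, and the first can fail when $k=2$ \cite{an}.
The case $k=0$ is degenerate, because the van Kampen class in degree $0$ is the unit.
If reduced homology is used, the assertions about dimensions are then immediate: either $A_L$ is a nonabelian free group, of action dimension $2$, or $A_L=\zz$ and $OL=S^0$.
\end{rmk}

The proof of (1) in \cite{ados} constructs a $2k$-chain in $\cac(OL)$, checks by cases that it is a cycle, transfers it to $OL\times L$, and evaluates an auxiliary cocycle on the result.
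Davis, Le and Schreve \cite{dls} extend this construction to graph products.

Our proof of (1) makes no computation in $\cac(OL)$.
Its model is the case $k=1$, where a circuit in $L$ produces a subdivided $K_{3,3}$ in $OL$.
In general, take a $k$-cycle $M$ containing a simplex $\Delta$, and sort the simplices of $M$ by the set $B$ of vertices of $\Delta$ that they omit:
\[
M=\sum_{B\subseteq\Delta}(\Delta-B)*M_B.
\]
The equation $\partial M=0$ says that $B\mapsto M_B$ is a chain map, and the flag condition implies that disjoint faces go to disjoint chains.
So the chains $M_B$ behave like a third copy of $\Delta$, in addition to the two that $OL$ already has.
Together the three copies make up van Kampen's complex, the $(k+1)$-fold join of $3$-point sets, whose obstruction is nonzero because $3^{k+1}$ is odd.

Chain maps that preserve disjointness underlie Wagner's theory of homological minors \cite{wagner}, developed further in \cite{gpptw}; Lemma~\ref{l:minor} comes from that theory.
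The new step is Lemma~\ref{l:key}.
It keeps from \cite{ados} the idea of doubling a cycle over a single simplex, and it is reminiscent of Athanasiadis' description of flag homology spheres as homology subdivisions of the octahedral sphere \cite{ath}.
For (2) we write down a primitive for an odd multiple of the van Kampen cocycle.
This shortens the argument of \cite{ados} by removing the transfer and the K\"unneth formula, but the underlying idea is theirs; see also the appendix of \cite{aos} on embedding octahedralizations.
Section~\ref{s:act} supplies the standard passage from $OL$ to $A_L$, so that no result of \cite{ados} is assumed.

\section{Octahedralization and action dimension}\label{s:act}

We identify a simplex with its set of vertices.
Let $L$ be a finite complex with vertex set $V$.
Its \emph{octahedralization} $OL$ has vertices $v^+,v^-$ for $v\in V$.
A simplex of $OL$ is obtained from a simplex of $L$ by giving each vertex one sign, and forgetting signs defines a simplicial map $p:OL\to L$.
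If $L$ is flag, so is $OL$.
In that case $A_L$ is the group with generators $g_v$, $v\in V$, subject to $g_vg_w=g_wg_v$ for each edge $\{v,w\}$.
Its Salvetti complex is a $K(A_L,1)$ of dimension $\dim L+1$ \cite{cd}.

\paragraph{The lower bound.}
We use the following case of \cite[Theorem~1]{bkk}.
(The third condition in their definition of a $2k$-obstructor is vacuous here, since $K$ has no $2k$-simplices.)

\begin{theorem}[Bestvina--Kapovich--Kleiner]\label{t:bkk}
Let $K$ be a finite $k$-complex with $k\ge1$ and $\vkt^{2k}(K)\ne0$.
Triangulate the open cone on $K$ so that the cone on each simplex is a subcomplex.
Let $f$ be a proper Lipschitz map from the vertices of this triangulation to a finitely generated group $\Gamma$ which is not virtually cyclic.
Suppose $d(f(x),f(y))\to\infty$ whenever $x$ and $y$ go to infinity in the cones on two disjoint simplices.
Then $\actdim\Gamma\ge2k+2$.
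\end{theorem}

\begin{proposition}\label{p:lower}
If $L$ is a flag $k$-complex with $k\ge1$ and $\vkt^{2k}(OL)\ne0$, then $\actdim A_L\ge2k+2$.
\end{proposition}

\begin{proof}
Placing $v^\pm$ at $\pm e_v$ identifies the cone on $OL$ with $\bigcup_{\sigma\in L}\rr^\sigma\subseteq\rr^V$.
Triangulate its unit cubes without adding vertices, and put $f(x)=\prod_v g_v^{x_v}$.
On each $\zz^\sigma$ this is a homomorphism, so $f$ is Lipschitz.
Abelianizing gives $d(f(x),f(y))\ge\|x-y\|_1$, so $f$ is proper.
If $x$ and $y$ lie in the cones on disjoint simplices, then $x_vy_v\le0$ for all $v$, and so $\|x-y\|_1=\|x\|_1+\|y\|_1$.
Since $A_L$ contains $\zz^2$, Theorem~\ref{t:bkk} applies.
\end{proof}

\paragraph{The upper bound.}
The next argument is that of \cite[Sections 1 and 2]{ados}, except that we remove its codimension hypothesis by using the following theorem.

\begin{theorem}[Adiprasito--Pat\'akov\'a \cite{ap}]\label{t:ap}
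A finite simplicial complex with a PL embedding in a PL manifold is a subcomplex of some triangulation of that manifold.
\end{theorem}

\begin{proposition}\label{p:upper}
If $L$ is flag, then $\actdim A_L\le\embdim OL+1$.
\end{proposition}

\begin{proof}
Let $n=\embdim OL$ and choose a triangulation of $S^n$ containing $OL$.
Star each simplex $\tau\notin OL$ at its barycenter $b_\tau$, in order of decreasing dimension.
The simplices of the resulting triangulation $T$ are the sets $\sigma\cup\{b_{\tau_1},\dots,b_{\tau_r}\}$, where $\sigma\in OL$ may be empty, $\tau_i\notin OL$, and $\sigma\subset\tau_1\subset\dots\subset\tau_r$.
As $OL$ is flag, these conditions can be tested on pairs of vertices.
So $T$ is flag and contains $OL$ as a full subcomplex.
The associated right-angled Coxeter groups therefore satisfy $W_{OL}\le W_T$, and $W_T$ acts properly on its Davis complex, a contractible $(n+1)$-manifold \cite[Theorem~10.6.1]{davis}.
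Finally, $A_L$ embeds in $W_{OL}$, with $g_v$ going to the product of the generators at $v^+$ and $v^-$ \cite{hw}.
\end{proof}

\section{The van Kampen cocycle}\label{s:vk}

Let $K$ be a finite complex of dimension $k\ge1$.
Order its vertices, and orient each simplex by this order.
The image $[\sigma,\tau]$ of $\sigma\times\tau$ is an oriented cell of $\cac(K)$, with $[\tau,\sigma]=(-1)^{\dim\sigma\dim\tau}[\sigma,\tau]$.
For disjoint $k$-simplices $\sigma=\{x_0<\dots<x_k\}$ and $\tau=\{y_0<\dots<y_k\}$, set
\[
m(\sigma,\tau)=
\begin{cases}
1,&\text{if $x_0<y_0<x_1<y_1<\dots<x_k<y_k$,}\\
0,&\text{otherwise.}
\end{cases}
\]

We need two classical facts; see \cite[Appendix~D]{mtw} and \cite{fkt,mel}.
The first comes from placing the vertices along the moment curve in $\rr^{2k}$.
The second is due to van Kampen, Shapiro and Wu for $k\ge3$, and follows from Kuratowski's theorem for $k=1$.

\begin{theorem}\label{t:vk}
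\leavevmode
\begin{enumerate}[\upshape(a)]
\item The class $\vk^{2k}(K)$ is represented by the cocycle
\[
\nu[\sigma,\tau]=m(\sigma,\tau)+(-1)^k m(\tau,\sigma).
\]
\item If $\vk^{2k}(K)=0$ and $k\ne2$, then $\embdim K\le2k$.
\end{enumerate}
\end{theorem}

Let $J_k$ be the join of $k+1$ sets of three points.

\begin{lemma}[van Kampen \cite{vk}]\label{l:J}
$\vkt^{2k}(J_k)\ne0$.
\end{lemma}

\begin{proof}
In a $(2k-1)$-cell of $\cac(J_k)$, the smaller simplex misses one triple, and two points of that triple are available to complete it.
So the sum of all $2k$-cells is a mod $2$ cycle.
Order the vertices one triple after another.
Then $m(\sigma,\tau)=1$ exactly when $\sigma$ precedes $\tau$ within each triple.
There are $3^{k+1}$ such pairs, so $\nu$ is odd on this cycle.
\end{proof}

\section{Homological minors}\label{s:minor}

In this section all coefficients are $\zz/2$.
Simplicial chain complexes are augmented, and the empty simplex, regarded as a chain, is written $1$.
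Two chains are \emph{disjoint} if no vertex occurs in both.
The join of disjoint chains is the bilinear extension of $\sigma*\tau=\sigma\cup\tau$, and it satisfies $\partial(a*b)=\partial a*b+a*\partial b$.

Call $J$ a \emph{homological minor} of $K$ if there is a chain map $\varphi:C_*(J)\to C_*(K)$ with $\varphi(1)=1$ which takes disjoint simplices to disjoint chains.

\begin{lemma}[cf.~\cite{wagner,gpptw}]\label{l:minor}
If $J$ is a homological minor of $K$ and $\vkt^n(J)\ne0$, then $\vkt^n(K)\ne0$.
\end{lemma}

\begin{proof}
By disjointness, $\varphi\otimes\varphi$ restricts to an equivariant chain map $\Phi:C_*(\wcac(J))\to C_*(\wcac(K))$.
It preserves augmentation, since $\varphi$ takes each vertex to a sum of an odd number of vertices.
Let $c_J$ and $c_K$ be the chain maps into $C_*(S^\infty)$ induced by cellular equivariant maps of $\wcac(J)$ and $\wcac(K)$ to $S^\infty$.
The involution on $\wcac(J)$ freely permutes the cells and $S^\infty$ is acyclic, so $c_K\Phi$ and $c_J$ are equivariantly chain homotopic \cite[Lemma~I.7.4]{brown}.
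Passing to quotients, $\Phi^*\vkt^n(K)=\vkt^n(J)$.
\end{proof}

\begin{lemma}\label{l:key}
If $L$ is a flag $k$-complex with $H_k(L;\zz/2)\ne0$, then $J_k$ is a homological minor of $OL$.
\end{lemma}

\begin{proof}
Choose a nonzero $k$-cycle $M$ and a $k$-simplex $\Delta$ occurring in it.
There is a unique expression
\begin{equation}\label{e:expand}
M=\sum_{B\subseteq\Delta}(\Delta-B)*M_B
\end{equation}
in which each $M_B$ is a chain of dimension $|B|-1$ disjoint from $\Delta$.
Since $\Delta$ occurs in $M$, we have $M_\emptyset=1$.
The coefficient of $\Delta-B$ in the equation $\partial M=0$ gives
\begin{equation}\label{e:boundary}
\partial M_B=\sum_{v\in B}M_{B-v}.
\end{equation}
Moreover,
\begin{equation}\label{e:disjoint}
\text{if $B\cap B'=\emptyset$, then $M_B$ and $M_{B'}$ are disjoint.}
\end{equation}
Indeed, a common vertex would be adjacent to every vertex of $(\Delta-B)\cup(\Delta-B')=\Delta$, and the flag complex $L$ would contain a $(k+1)$-simplex.

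Regard $J_k$ as the join of the triples $\{v^+,v^-,v^0\}$, $v\in\Delta$.
Its simplices have the form $\alpha*B^0$, where $B\subseteq\Delta$ and $\alpha$ is a simplex of $OL$ with $p(\alpha)\subseteq\Delta-B$; either may be empty.
Define
\[
\varphi(\alpha*B^0)=\alpha*M_B^-.
\]
(A superscript on a simplex or chain is applied to each of its vertices.)
This is a chain in $OL$, because $(\Delta-B)*M_B$ is a chain in $L$.
We have $\varphi(1)=1$, and \eqref{e:boundary} gives
\[
\partial\varphi(\alpha*B^0)=\partial\alpha*M_B^-+\sum_{v\in B}\alpha*M_{B-v}^-=\varphi\bigl(\partial(\alpha*B^0)\bigr).
\]
Finally, suppose $\alpha*B^0$ and $\alpha'*(B')^0$ are disjoint.
Then $\alpha$ and $\alpha'$ are disjoint and lie over $\Delta$, while $M_B^-$ and $M_{B'}^-$ are disjoint by \eqref{e:disjoint} and have no vertex over $\Delta$.
So the two images are disjoint.
\end{proof}

\begin{example}
Let $k=1$, let $M$ be a circuit with consecutive vertices $a,u,v,b$, and let $\Delta=\{u,v\}$.
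Then $M_{\{v\}}=a$, $M_{\{u\}}=b$, and $M_\Delta$ is the arc of $M$ from $a$ to $b$ that avoids $\Delta$.
Statement \eqref{e:disjoint} says that $a\ne b$.
The image of $\varphi$ is a $K_{3,3}$ on $\{u^+,u^-,b^-\}$ and $\{v^+,v^-,a^-\}$, with one edge replaced by the arc $M_\Delta^-$.
\end{example}

\section{Proof of the Main Theorem}

\subsection{Vanishing top homology}

\begin{theorem}\label{t:zero}
If $L$ is any finite complex of dimension $k\ge1$ with $H_k(L;\zz/2)=0$, then $\vk^{2k}(OL)=0$.
\end{theorem}

\begin{proof}
As $k$ is the top degree, $H^k(L;\zz)\otimes\zz/2=H^k(L;\zz/2)=0$.
So $H^k(L;\zz)$ is finite, of odd order $N$.

Order the vertices of $OL$ so that $v^-$ and $v^+$ are always consecutive, and give the vertices of $L$ the induced order.
Then $p$ preserves the orientations of simplices.
Fix a $k$-simplex $\sigma$ of $OL$.
For $k$-simplices $\tau$ disjoint from $\sigma$, the number $m(\sigma,\tau)$ depends only on $p(\tau)$.
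Indeed, if two such simplices with the same projection differ over $v$, then neither $v^-$ nor $v^+$ is in $\sigma$, so these two vertices compare in the same way with every vertex of $\sigma$.

Thus $m(\sigma,\cdot)$ is pulled back from an integral $k$-cochain on $L$, and $N$ times that cochain is a coboundary.
That is, there is $\lambda_\sigma\in C^{k-1}(L;\zz)$ with
\[
\lambda_\sigma(p\,\partial\tau)=N\,m(\sigma,\tau)
\qquad\text{for all $k$-simplices $\tau$ disjoint from $\sigma$.}
\]
Each $(2k-1)$-cell of $\cac(OL)$ is uniquely of the form $[\sigma,\alpha]$ with $\dim\sigma=k$ and $\dim\alpha=k-1$.
Put $\lambda[\sigma,\alpha]=\lambda_\sigma(p\alpha)$.
Since $k(k-1)$ is even, the boundary of a $2k$-cell is $\partial[\sigma,\tau]=[\tau,\partial\sigma]+(-1)^k[\sigma,\partial\tau]$.
Hence
\[
\delta\lambda[\sigma,\tau]=N\,m(\tau,\sigma)+(-1)^kN\,m(\sigma,\tau)=(-1)^kN\,\nu[\sigma,\tau].
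\]
So $\vk^{2k}(OL)$ is annihilated by the odd number $N$ as well as by $2$.
\end{proof}

\begin{proof}[Proof of statement \textup{(2)}]
Theorem~\ref{t:zero} gives $\vk^{2k}(OL)=0$.
For $k\ne2$, Theorem~\ref{t:vk}(b) gives $\embdim OL\le2k$, and Proposition~\ref{p:upper} then gives $\actdim A_L\le2k+1$.
\end{proof}

\subsection{Nonvanishing top homology}

\begin{proof}[Proof of statement \textup{(1)}]
By Lemmas~\ref{l:J}, \ref{l:minor} and~\ref{l:key}, $\vkt^{2k}(OL)\ne0$.
Since $\dim\cac(OL)\le2k$, it follows that $\vkdim OL=2k$.
Proposition~\ref{p:lower} and the Salvetti complex now give
\[
2k+2\le\actdim A_L\le2\geod A_L\le2k+2.\qedhere
\]
\end{proof}

\begin{remark}
In Lemma~\ref{l:key}, the hypotheses that $L$ is flag and that $k=\dim L$ serve only to prove \eqref{e:disjoint}.
For a $k$-cycle $M$ in an arbitrary complex, \eqref{e:disjoint} says that two simplices of $M$ whose union contains $\Delta$ share no vertex outside $\Delta$.
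This is the $*$-condition of \cite{ados}.
So the same proof gives their more general Theorem~5.2: the $*$-condition implies $\vkt^{2k}(OL)\ne0$.
It also explains their cycle $\Omega$, which is the image under $\Phi$ of the cycle in Lemma~\ref{l:J}.
\end{remark}

\end{document}
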